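# Exact laws for the inflation of the Efimov spectrum by three-body spin exchange

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical calculations for two Feshbach resonances of ⁷Li have shown that three-body spin exchange inflates the Efimov spectrum. We give an analytic theory of this effect. For realistic alkali-metal interactions, we derive the leading change of the three-body potential, an attractive $R^{-7}$ tail fixed by two-body data. For multichannel contact interactions of any resonance width, we prove that three-body spin exchange strictly lowers every bound trimer. In the zero-range limit we obtain a law for the position and width of the Efimov resonances at arbitrary coupling, and evaluate it explicitly for weak exchange. The inflation is then resonant. Without losses, arbitrarily weak exchange moves the three-body parameter through a full period of 22.7, while the shift predicted with a fixed spectating spin tends to zero.

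*Introduction.*— Three resonantly interacting bosons form a tower of trimers whose sizes differ by the factor $e^{\pi/s_0}\approx22.7$, with $s_0=1.00624$ [1,2]. Two numbers fix this spectrum: the scattering length $a_-$ at which a trimer meets the three-atom threshold, and the width $\eta_-$ of the associated loss resonance. Near broad Feshbach resonances $a_-\approx-9.7\,r_{\rm vdW}$, where $r_{\rm vdW}$ is the van der Waals length [3]. Near narrower ones $|a_-|$ is expected to grow, which squeezes the spectrum [4,5]. Measurements on ⁷Li do not follow this trend [6].

Van de Kraats, Ahmed-Braun, Li and Kokkelmans traced the discrepancy to three-body spin exchange [7]. They compared the full multichannel spin (FMS) model with the fixed spectating spin (FSS) model, in which a pair interacts only if the third atom is in its incoming spin state [8]. The FMS value of $|a_-|$ was much smaller, and agreed with experiment for the one spin state whose calculation converged. They inferred an effective attraction and left its form open.

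Subsequent work has developed the numerical method and extended it to elastic scattering [9]. Multichannel three-body potentials [10,11] and the effects of nearby spin thresholds [12] have also been studied numerically. Within zero-range theory, the Efimov exponents of spinor systems are known [13], and Mehta *et al.* predicted that trimers attached to an excited threshold act as three-body Feshbach resonances [14]. To our knowledge, none of these works gives a general ordering of the FMS and FSS spectra or a formula for their ratio.

In this Letter we supply both, together with the long-range form of the attraction. The derivations are in the Supplementary Material.

*Attraction from three-body spin exchange.*— We set $\hbar=m=1$ and denote the incoming single-atom state by $|o\rangle$. We take $|ooo\rangle$ to have zero energy and all other three-atom states coupled to it to be closed. This holds for both ⁷Li states of Ref. [7]. With $Q_j=1-|o\rangle\langle o|_j$, the two models differ by

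$$
W=H_{\rm FMS}-H_{\rm FSS}=V_{12}Q_3+V_{23}Q_1+V_{31}Q_2 . \tag{1}
$$

Consider first realistic singlet and triplet potentials, with their repulsive cores and deep molecular levels, at $a=\infty$. Let $u(r)\to|oo\rangle$ be the zero-energy radial pair function, and define the two-body length

$$
\ell=\int_0^\infty dr\;u^\dagger(Q_1+Q_2)\,u>0 . \tag{2}
$$

At large hyperradius $R$, where $R^2=\frac23\sum_{i<j}r_{ij}^2$, the adiabatic Efimov potentials obey

$$
U_{\rm FMS}-U_{\rm FSS}=-\frac{128\tanh(\pi s_0/2)}{27\gamma}\,\frac{C_6\ell}{R^7}+O(R^{-8}). \tag{3}
$$

Here $C_6=16r_{\rm vdW}^4$, and

$$
L(k)=\frac{8\sinh(\pi k/6)}{\sqrt3\,k\cosh(\pi k/2)},\qquad L(s_0)=1,\qquad \gamma=-L'(s_0)\approx1.353 . \tag{4}
$$

Equation (3) establishes the inferred attraction at large $R$ for both ⁷Li resonances. The force is the ordinary dispersion attraction between a spin-flipped pair and the third atom, part or all of which the FSS model discards. The exchange potential enters only through $\ell$.

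Relative to the Efimov potential, the tail has size $41\,\ell\,r_{\rm vdW}^4/R^5$. As an estimate, the ⁷Li resonance strength $s_{\rm res}\approx0.5$ [9] suggests $\ell\approx(2\text{–}4)\,r_{\rm vdW}$, giving a deepening of order 10% at $R=4r_{\rm vdW}$.

To pass from the potential to the spectrum, we turn to contact interactions,

$$
\Psi\to\left(\frac1{r_{12}}-\alpha\right)A\qquad(r_{12}\to0). \tag{5}
$$

The Hermitian matrix $\alpha$ of inverse scattering lengths acts on the pair spin states. Resonances of any width are included by taking $\alpha=\alpha_0+\mathcal RE_2$, where $E_2$ is the pair energy and $\mathcal R\ge0$. Both models use the same cut-off $\Lambda$ on the momentum of the third atom.

We prove the following ordering. **If $\alpha$ couples $|oo\rangle$ to any closed pair state, and the $n$th FSS trimer lies below all continuum thresholds, then the $n$th FMS trimer lies strictly below it.** The same holds when the FSS trimer is at the three-atom threshold, provided that $a<0$ and all atom-dimer channels are closed. Each trimer therefore first appears at a smaller $|a|$ in the FMS model. The number of spin states, their energies, and the signs and strengths of the couplings are otherwise arbitrary.

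*Exact law for the three-body parameter.*— We now take the zero-range limit with $\mathcal R=0$ and with spin states from one hyperfine manifold. This describes large scattering lengths and thresholds far below $E_{\rm vdW}=1/r_{\rm vdW}^2$. We assume that the short-range three-body physics is spin independent. It is then specified by the single-channel trimer wave number $\kappa_*$ and the loss parameter $\eta$, which accounts for deep dimers [2]. We combine them as

$$
\vartheta=s_0\ln\kappa_*+i\eta,\qquad z=e^{2i\vartheta}. \tag{6}
$$

The closed channels replace $\vartheta$ by $\vartheta+\delta$, and $z$ by $z_{\rm eff}=ze^{2i\delta}$. The high-lying Efimov resonances thus have

$$
a_-\approx-\frac{1.51}{\kappa_*}\,e^{-{\rm Re}\,\delta/s_0},\qquad \eta_-=\eta+{\rm Im}\,\delta, \tag{7}
$$

where $a_-$ is defined modulo factors of 22.7. Inflation corresponds to ${\rm Re}\,\delta>0$.

For any $\alpha$ with $a=\infty$ we find

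$$
z_{\rm eff}=e^{i\beta}\prod_{j=1}^{N}\frac{z-z_j}{1-z_j^*z},\qquad |z_j|\equiv e^{-2\eta_j}\le1 . \tag{8}
$$

The real phase $\beta$ and the zeros $z_j$ depend only on $\alpha$ and the thresholds. In the FMS model, $N$ is the number of fully symmetric three-atom spin states with the incoming spin projection. In the FSS model, $N=1$.

Equation (8) gives two sum rules for averages over one period of $\ln\kappa_*$,

$$
-\left\langle\frac{\partial\ln|a_-|}{\partial\ln\kappa_*}\right\rangle=n\equiv\#\{j:\eta_j>\eta\},\qquad
\langle\eta_-\rangle=\sum_{j=1}^N\min(\eta,\eta_j). \tag{9}
$$

For $n\ge2$, the ratio $a_-^{\rm FSS}/a_-^{\rm FMS}$ therefore takes every value modulo 22.7 at least $n-1$ times per period. For small $\eta$, three-body spin exchange also multiplies the mean width by the integer $n$, whereas the FSS model can never increase it.

*Resonant inflation at weak exchange.*— Let $|c\rangle$ be the closed pair states coupled to $|oo\rangle$, with thresholds $\Delta_c$. Define

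$$
\epsilon_c=\frac{|\langle c|\alpha|oo\rangle|}{\sqrt{\Delta_c}},\qquad \theta_c=s_0\ln\sqrt{\Delta_c}-\vartheta . \tag{10}
$$

Suppose that $\|\alpha\|^2$ is small compared with every closed threshold. The Feshbach resonance is then broad, with intrinsic length $R^*\simeq\sum_c\epsilon_c^2/(2\sqrt{\Delta_c})$. Away from crossings of closed-channel trimers with the incoming threshold, and up to errors of third order in $\alpha$,

$$
\delta_{\rm FSS}=-\frac1\gamma\sum_c\epsilon_c^2\left[1-|I|\cos(2\theta_c+\arg I)\right], \tag{11}
$$

$$
\delta_{\rm FMS}=\delta_{\rm FSS}+\sum_c\epsilon_c^2\,G(\theta_c). \tag{12}
$$

The constant is $I=4^{2is_0}\Gamma(\frac12+is_0)\Gamma(1-2is_0)/[2\Gamma(\frac32-is_0)]$, with $|I|\approx0.067$. The universal function $G$ is

$$
G(\theta)=\frac1\gamma\,\mathcal P\!\!\int_0^\infty\! dk\;wM\sin^2(\theta+\varphi)+\frac{\pi w(s_0)}{3\gamma^2}\sin^2[\theta+\varphi(s_0)]\cot\theta, \tag{13}
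$$

where $\mathcal P$ denotes the principal value and

$$
\begin{aligned}
M(k)&=\frac{L^2}{(1-L)(2+L)},\qquad
w(k)=\frac{4\tanh(\pi s_0/2)}{s_0}\,\frac{\sinh^2(\pi k/2)}{\cosh\pi k+\cosh\pi s_0},\\
\varphi(k)&=\arg\frac{\Gamma(1+is_0)}{\Gamma\!\left(\frac{1+is_0+ik}{2}\right)\Gamma\!\left(\frac{1+is_0-ik}{2}\right)} .
\end{aligned} \tag{14}
$$

Approximately,

$$
G(\theta)\approx0.27+0.08\cos2\theta+0.03\sin2\theta+0.177\cot\theta . \tag{15}
$$

These formulas contain the three effects seen in Ref. [7]. Take one closed channel and $\eta=0$. Equation (11) is always negative, so the FSS model squeezes the spectrum. The constant term of $G$ cancels about 36% of the mean squeezing. The spectrum is inflated beyond its single-channel value when $0<\theta\lesssim0.38$ modulo $\pi$, that is, when

$$
1<\Delta/E_T\lesssim2.1 \tag{16}
$$

for some Efimov binding energy $E_T$. In this regime, net inflation thus requires a closed-channel trimer just above the incoming threshold.

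At the crossing, Eq. (8) resums the pole of $G$. For an isolated crossing and small $x$ and $\eta$,

$$
e^{2i\delta_{\rm FMS}}\simeq\frac{x+i(\eta_c-\eta)}{x-i(\eta_c+\eta)},\qquad
\eta_c\simeq\frac{\pi w(s_0)\sin^2\varphi(s_0)}{3\gamma^2}\,\epsilon_c^2\approx0.177\,\epsilon_c^2 . \tag{17}
$$

Here $x$ is ${\rm Re}\,\theta_c$ measured from the crossing. If $\eta<\eta_c$, then $a_-$ sweeps through the whole factor of 22.7, however small $R^*$ is. The FSS shift meanwhile stays of order $\epsilon_c^2$. If $\eta=\eta_c$, then $z_{\rm eff}$ vanishes at $x=0$, and the Efimov loss resonances disappear even though the short-range loss is weak.

*Outlook.*— These results have different ranges of validity. Equation (3) applies directly to ⁷Li. The ordering of levels requires the absence of open decay channels. Equations (8)–(17) include loss but require large scattering lengths in all retained channels.

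The $|f,m_f\rangle=|1,0\rangle$ state of ⁷Li has the channel structure of the case $N=2$, but not the required scattering lengths. We therefore do not obtain a new value of $a_-$ for ⁷Li. Doing so will require finite-range corrections, and it would be interesting to learn whether the trimer behind the barrier of Ref. [11] connects to the pole in Eq. (17). More generally, Eq. (17) offers a way to tune the three-body parameter through a spin threshold at fixed scattering length.

# Supplementary Material

## I. Three-body potential for realistic interactions

We assume bounded singlet and triplet potentials with the common tail $-C_6/r^6+O(r^{-8})$ and an exponentially decaying difference. We also assume that no atom-dimer threshold, other than the resonant one, lies exactly at zero energy.

At zero total angular momentum and large $R$, the adiabatic potentials near zero energy take their zero-range form in both models [2]. In particular $U\simeq-(s^2+\frac14)/R^2$, where

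$$
s\cosh(\pi s/2)\,[1-L(s)]=(R/a)\sinh(\pi s/2). \tag{S1}
$$

This eigenvalue is separated from all others by a gap of order $R^{-2}$.

Let $\Phi$ be the normalized FSS channel function. Its $|ooo\rangle$ component is annihilated by $W$. The other components have positive internal energy and are fed only by the exchange potential. They are classically forbidden except where a pair is close and the third atom is in $|o\rangle$, and so decay exponentially away from those regions.

When atoms 1 and 2 are close, $r_{13}$ and $r_{23}$ equal $\sqrt3R/2+O(r_{12})$. There $W$ acts on $\Phi$ as $-\frac{64}{27}C_6R^{-6}(Q_1+Q_2)$, with relative error $O(1/R)$. Writing $\nu=\langle\Phi|Q_1+Q_2+Q_3|\Phi\rangle$, we have

$$
\langle\Phi|W|\Phi\rangle=-\frac{64C_6}{27R^6}\,\nu\,[1+O(1/R)],\qquad \|W\Phi\|^2=O(\nu R^{-12}). \tag{S2}
$$

To find $\nu$, add $b\sum_jQ_j$ to the Hamiltonian. The Hellmann–Feynman theorem gives $\nu=\partial U/\partial b$, and the two-body Wronskian identity gives $\partial a^{-1}/\partial b=-\ell$. At $a=\infty$, Eq. (S1) gives $ds/d(R/a)=\tanh(\pi s_0/2)/(s_0\gamma)$. Hence

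$$
\nu=\frac{2\tanh(\pi s_0/2)}{\gamma}\,\frac{\ell}{R}+O(R^{-2}). \tag{S3}
$$

By the Kato–Temple inequality [15], an isolated eigenvalue differs from the expectation value in an approximate eigenstate by at most the variance divided by the gap. Here that error is $O(R^2\|W\Phi\|^2)=O(R^{-11})$. Equations (S2) and (S3) therefore give Eq. (3).

## II. Three-body model with contact interactions

### A. Integral equation

Let $h$ be the internal energy of the three atoms, and let $P_\pm$ be the cyclic permutations. With pair momentum $\mathbf k$ and third-atom momentum $\mathbf q$, the wave function is

$$
\Psi\propto\left(k^2+\tfrac34q^2+h-E\right)^{-1}(1+P_++P_-)A(q). \tag{S4}
$$

The spin vector $A$ is symmetric in atoms 1 and 2. Imposing Eq. (5) gives the Skorniakov–Ter-Martirosian equation [16] for $F=qA$,

$$
\Omega(E)F=0,\qquad \Omega=D-\alpha-XK,\qquad D=\sqrt{\tfrac34q^2+h-E}, \tag{S5}
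$$

$$
(KF)(q)=\frac2\pi\int_0^\Lambda dp\,\ln\frac{p^2+pq+q^2+h-E}{p^2-pq+q^2+h-E}\,F(p). \tag{S6}
$$

Here $X=(P_++P_-)/2$ acts on spins only and commutes with $h$. It equals $1$ on fully symmetric states and $-\frac12$ on states of mixed symmetry [13]. The pair energy in $\alpha$ is $E_2=E-\frac34q^2-h_3$, with $h_3$ the internal energy of atom 3.

In the FSS model, $A$ is nonzero and Eq. (5) is imposed only when atom 3 is in $|o\rangle$. Its operator is therefore $\Pi\Omega\Pi$, with $\Pi=1-Q_3$.

### B. Diagonal form of the kernel

We use the classical substitution [16,5] $q=(2\kappa/\sqrt3)\sinh x$ and $p=(2\kappa/\sqrt3)\sinh y$, where $\kappa^2=h-E>0$. Then

$$
p^2\pm pq+q^2+\kappa^2=\tfrac43\kappa^2\left[\cosh(x+y)\mp\tfrac12\right]\left[\cosh(x-y)\pm\tfrac12\right].
$$

Extend $\chi=F\cosh x$ as an odd function of $x$. The Fourier transform of $\ln[(2\cosh x+1)/(2\cosh x-1)]$ is $\sqrt3\pi L(k)/4$. For $\Lambda=\infty$ it follows that

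$$
DF=\kappa\chi,\qquad KF=\kappa\hat L\chi, \tag{S7}
$$

where $\hat L$ multiplies the Fourier transform by $L(k)$. Since $L(k)>0$, we have $\langle F|K|F\rangle\propto\int\chi^*\hat L\chi\,dx>0$ for $F\ne0$. This remains true for functions supported below $\Lambda$.

### C. Ordering of the levels

Take $\Lambda$ finite and $E$ as in the main text. The matrix $D-\alpha$ is then strictly positive, because it first becomes singular at the lowest atom-dimer threshold. The kernel of $K$ is bounded, so $K$ is compact. Let $\mu_n(E)$ be the ordered min-max values of $\Omega(E)$.

The quadratic form of $-\partial_E(D-XK)$ is a positive multiple of the squared norm of Eq. (S4), and $\partial_E\alpha=\mathcal R\ge0$. Thus $\mu_n$ decreases with $E$ and is positive for $E\to-\infty$. Its zero is the energy of the $n$th trimer.

Suppose $\mu_n^{\rm FSS}(E)=0$. The min-max principle gives $\mu_n^{\rm FMS}(E)\le0$, and we must exclude equality.

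Choose $F\neq0$ in the span of the first $n$ FSS eigenvectors and orthogonal to the first $n-1$ FMS eigenvectors. The first condition gives $\langle F|\Omega|F\rangle\le0$. If $\mu_n^{\rm FMS}=0$, the second condition then forces $\Omega F=0$. Since $D$ and $\alpha$ conserve the spin of atom 3,

$$
0=Q_3\Omega F=-\sum_c(KF_c)\;Q_3X|c,o\rangle . \tag{S8}
$$

Each closed pair state $c$ contains an atom outside $|o\rangle$, so $Q_3X|c,o\rangle\ne0$. These vectors are mutually orthogonal, because they contain different sets of single-atom states. Hence $KF_c=0$, and Sec. II B gives $F_c=0$.

The $|c,o\rangle$ components of $\Omega F=0$ now read $\langle c|\alpha|oo\rangle F_{oo}=0$. For some $c$ the coefficient vanishes for at most one $q$, so $F=0$. This contradiction shows that $\mu_n^{\rm FMS}(E)<0$, which proves the strict ordering.

## III. Derivation of the exact law

We extend the argument behind Efimov's radial law [1,2] to several short-distance channels. Set $E=0$, $a=\infty$ and $\mathcal R=0$.

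As $R\to0$, both $\alpha$ and $h$ become negligible. A spin state with $X=\lambda$ then carries hyperradial flux only if $\lambda L(k)=1$ has a real root. The $N$ symmetric states have the roots $\pm s_0$, while the states with $\lambda=-\frac12$ have none.

Within one hyperfine manifold, conservation of the spin projection implies that no closed pair $c$ contains $|o\rangle$. Therefore $\Pi X|c,o\rangle=0$. The FSS closed channels have $\lambda=0$ and carry no flux, so that $N=1$ in that model.

As $R\to\infty$, only the Efimov channel of $|ooo\rangle$ carries flux. The intermediate region conserves flux. It is thus described by a unitary $(N+1)\times(N+1)$ matrix that depends only on $\alpha$ and $h$,

$$
\begin{pmatrix}a_{\rm out}\\ \mathbf b_{\rm in}\end{pmatrix}
=S\begin{pmatrix}a_{\rm in}\\ \mathbf b_{\rm out}\end{pmatrix},\qquad
S=\begin{pmatrix}r&t'\\ t&T\end{pmatrix}. \tag{S9}
$$

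The amplitudes $a_{\rm in/out}$ refer to large $R$ and $\mathbf b_{\rm in/out}$ to small $R$, with "in" meaning motion toward $R=0$. Using the same phase convention at both ends, the short-range condition is $\mathbf b_{\rm out}=z\,\mathbf b_{\rm in}$, and

$$
z_{\rm eff}=a_{\rm out}/a_{\rm in}=r+z\,t'(1-zT)^{-1}t . \tag{S10}
$$

Let $P$ project on the $N$ inner channels. The Schur complement gives $\det(S-P/z)=z_{\rm eff}\det(T-1/z)$. Unitarity gives $\det(S-P/z)=\det S\,\det(1-T^\dagger/z)$. Therefore

$$
z_{\rm eff}=(-1)^N\det S\;\frac{\det(z-T^\dagger)}{\det(1-zT)} . \tag{S11}
$$

This is Eq. (8), a finite Blaschke product of the kind familiar from lossless networks. The $z_j$ are the eigenvalues of the contraction $T^\dagger$. A factor with $|z_j|=1$ is constant and corresponds to a decoupled trimer.

Over one period, $z$ traverses the circle $|z|=e^{-2\eta}$ once. If no zero lies on this circle, the argument principle shows that $z_{\rm eff}$ winds once for each zero inside it. This is the first sum rule.

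On the same circle, the mean of $\ln|z-z_j|$ is $\ln\max(|z|,|z_j|)$, and the mean of $\ln|1-z_j^*z|$ is zero. With $\eta_-=-\frac12\ln|z_{\rm eff}|$, this gives the second sum rule.

## IV. Solution at weak exchange

### A. Shift of the Efimov phase

In the zero-range limit the cut-off is replaced by a condition at $q\to\infty$ [16,2]. Every symmetric component must become proportional to

$$
F_0(q)=q^{-1}\sin\!\left[s_0\ln(\sqrt3q)-\vartheta\right]. \tag{S12}
$$

We calculate with real $\vartheta$ and continue analytically to include loss.

Let $\Omega_0=D-XK$ and $v_c=\langle c|\alpha|oo\rangle$. The condition $a=\infty$ requires $\langle oo|\alpha|oo\rangle=-\sum_c|v_c|^2/\sqrt{\Delta_c}+O(\alpha^3)$. Eliminating the closed components from Eq. (S5) at $E=0$ gives $(D-K)F=\Sigma F$ for the open component, with

$$
\Sigma=\sum_c|v_c|^2\left[\langle c,o|\Omega_0^{-1}|c,o\rangle-\Delta_c^{-1/2}\right]+O(\alpha^3). \tag{S13}
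$$

The inverse exists unless a closed-channel trimer lies at $E=0$.

The part of $\Sigma$ without $K$ is bounded and is $O(q^2)$ at small $q$, because $a=\infty$. All other terms contain a closed-channel kernel, which vanishes linearly in each momentum. Thus $\Sigma F$ is $O(q)$ at small $q$ and $O(1/q)$ at large $q$, and the matrix elements of $\Sigma$ below converge.

Write $F=\psi(t)/q$ and $F_0=\psi_0(t)/q$, with $t=\ln q$. Then $(D-K)F=\frac{\sqrt3}{2}(1-\hat L)\psi$. At small $q$ the solution is Eq. (S12) with $\vartheta\to\vartheta+\delta$ and an amplitude $\mathcal A=1+O(\alpha^2)$.

Factor $1-L(k)=(k^2-s_0^2)\,m(k)$, so that $m(s_0)=\gamma/(2s_0)$. Moving $m$ onto $\psi_0$ and integrating by parts gives

$$
\int dt\,\psi_0(1-\hat L)\psi=m(s_0)\left[\psi\psi_0'-\psi_0\psi'\right]_{-\infty}^{\infty}=\frac\gamma2\,\mathcal A\sin\delta .
$$

To second order, therefore,

$$
\delta=\frac{4}{\sqrt3\,\gamma}\int_0^\infty dq\;F_0\,\Sigma F_0 . \tag{S14}
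$$

For each $c$ we use Eq. (S7) with $\kappa=\sqrt{\Delta_c}$. Then $F_0=\sqrt3f/\kappa$, where

$$
f(x)=\frac{\sin[s_0\ln(2\sinh x)+\theta]}{2\sinh x}
$$

and $\theta=\theta_c$. The contribution of this channel is

$$
\delta_c=\frac{8\epsilon_c^2}{\gamma}\int_0^\infty dx\;f\left[\langle c,o|(1-X\hat L)^{-1}|c,o\rangle-\cosh x\right]f . \tag{S15}
$$

### B. Fixed spectating spin

In the FSS model $X$ is replaced by zero. The substitution $\tau=\tanh(x/2)$ gives

$$
\int_0^\infty dx\,(1-\cosh x)f^2=-\frac14\int_0^1d\tau\,\sin^2\!\left[s_0\ln\frac{4\tau}{1-\tau^2}+\theta\right].
$$

The oscillating part is the beta integral $\int_0^1d\tau\,[4\tau/(1-\tau^2)]^{2is_0}=I$. This proves Eq. (11).

### C. Full multichannel spin

Since $\langle c,o|X|c,o\rangle=0$, the eigenvalues $1$ and $-\frac12$ of $X$ have weights $\frac13$ and $\frac23$ in $|c,o\rangle$. The FMS and FSS propagators therefore differ by the multiplier

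$$
\frac{1/3}{1-L}+\frac{2/3}{1+L/2}-1=M(k). \tag{S16}
$$

To obtain the sine transform $\tilde f$ of $f$, we start from

$$
\int_0^\infty dx\,e^{-\mu x}(2\sinh x)^{\zeta-1}=\frac{\Gamma(\zeta)\,\Gamma\!\left(\frac{1+\mu-\zeta}2\right)}{2\,\Gamma\!\left(\frac{1+\mu+\zeta}2\right)} .
$$

Combining $\mu=\pm ik$ and using the reflection formula gives

$$
\int_0^\infty dx\,\sin kx\,(2\sinh x)^{\zeta-1}
=\frac{\Gamma(\zeta)\sin\frac{\pi\zeta}2}{2\pi}\,\sinh\frac{\pi k}2\;
\Gamma\!\left(\tfrac{1-\zeta-ik}2\right)\Gamma\!\left(\tfrac{1-\zeta+ik}2\right).
$$

Both sides are analytic for $|{\rm Re}\,\zeta|<1$. At $\zeta=is_0$, the right-hand side has squared modulus $\pi w(k)/16$ and argument $\varphi(k)$. Hence

$$
\tilde f(k)^2=\frac{\pi}{16}\,w(k)\sin^2[\theta+\varphi(k)] . \tag{S17}
$$

It remains to treat the pole at $k=s_0$ in the symmetric sector. The bounded odd solutions of $(1-\hat L)\chi=\hat Lf$ are

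$$
\chi=\frac2\pi\,\mathcal P\!\!\int_0^\infty dk\,\frac{L\tilde f\sin kx}{1-L}+C\sin s_0x .
$$

For $x\to\infty$ they tend to $[2\tilde f(s_0)/\gamma]\cos s_0x+C\sin s_0x$. Condition (S12) requires $\chi\propto\sin(s_0x+\theta)$ in this limit, so $C=[2\tilde f(s_0)/\gamma]\cot\theta$.

Parseval's identity now gives

$$
\delta_c^{\rm FMS}-\delta_c^{\rm FSS}=\frac{8\epsilon_c^2}{\gamma}\left[\frac2\pi\,\mathcal P\!\!\int_0^\infty dk\,M\tilde f^2+\frac{2\tilde f(s_0)^2}{3\gamma}\cot\theta\right]. \tag{S18}
$$

Inserting Eq. (S17) proves Eqs. (12)–(14).

### D. Behavior at a crossing

At $\alpha=0$ the matrix $T$ is diagonal. The open channel contributes a zero at $z=0$. A closed symmetric channel with threshold $\Delta_j$ contributes $z_j=e^{2is_0\ln\sqrt{\Delta_j}}$.

Suppose that $z_c$ differs from the other zeros, which is automatic for $N=2$. For small $\alpha$ it moves by $O(\alpha)$. Up to a constant phase, its factor in Eq. (8) is

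$$
\frac{\sin(\theta_c-\theta_r+i\eta_c)}{\sin(\theta_c-\theta_r-i\eta_c)}, \tag{S19}
$$

with real $\theta_r=O(\alpha)$.

On a small fixed circle around $\theta_c=0$, this factor gives $\oint\delta\,d\theta_c=2\pi i\eta_c$. The other factors are analytic and nonzero inside the circle and do not contribute. Equation (12) holds uniformly on the circle, so $\eta_c$ equals the residue of $\epsilon_c^2G$ up to $O(\alpha^3)$.

The product of the other factors, including the constant phase, is $1+O(\alpha^2)$ on the circle. By the maximum principle it is so inside as well. Expanding Eq. (S19) with $\theta_c-\theta_r=x-i\eta$ gives Eq. (17).

### E. Values of the constants

The pole term of Eq. (13) requires only $w(s_0)\approx0.836$ and $\varphi(s_0)\approx0.654$.

The principal value can be evaluated by hand with the trapezoidal rule on the nodes $k_j=2js_0/3$. These nodes straddle the pole symmetrically. The nearest other singularities have $|{\rm Im}\,k|=1$, which gives an estimated error of order $10^{-3}$.

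| $j$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| $wM$ | −0.452 | 0.530 | 0.062 | 0.009 | 0.001 |
| $\varphi$ | 0.947 | 0.330 | −0.195 | −0.540 | −0.788 |

The integral is approximately $0.05-0.21\cos2\theta-0.05\sin2\theta$. Adding the pole term with the identity

$$
\sin^2(\theta+\varphi)\cot\theta=\sin^2\varphi\cot\theta+\tfrac12\sin2\varphi+\tfrac12\sin(2\theta+2\varphi)
$$

gives Eq. (15). The zero of $\delta_{\rm FMS}$ at $\theta\approx0.38$ gives Eq. (16). Only these decimal values, and the 36% derived from them, rely on the quadrature.
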